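\documentclass[11pt,letterpaper,reqno]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\PP{\mathbb P^1}
\numberwithin{equation}{section}
\title{Lagrangian chaos for a pair of point vortices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
In an open set of smooth, simply connected planar domains, two
unforced point vortices admit motions for which almost every fluid
particle has a positive Lyapunov exponent. In particular, these
vortices are not surrounded by cores of zero exponent. The motions
alternate between long waits near a saddle-focus and homoclinic
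transitions. The streamlines before and after a transition cross
almost everywhere, and an invariance principle converts this crossing
into exponential stretching.
\end{abstract}
\maketitle

\section{Introduction}

We study an ideal incompressible fluid in a bounded, simply connected
domain $\Omega\subset\R^2$ with smooth boundary, stirred by two point
vortices $q=(q_1,q_2)$ of circulations $2\pi$ and $-2\pi$.
Let $G$ be the Dirichlet Green function and $R$ the Robin function,
normalized by
\[
 G(x,y)=-\log|x-y|+R(y)+o(1)\qquad(x\to y).
\]
With $J(x_1,x_2):=(x_2,-x_1)$, the vortices obey the Kirchhoff--Routh
equations \cite{Lin,MP}
\begin{equation}\label{eq:vortex}
 \dot q_1=J\nabla_{q_1}E,\qquad \dot q_2=-J\nabla_{q_2}E,\qquad
 E:=\frac{R(q_1)+R(q_2)}2-G(q_1,q_2),
\end{equation}
on $\mathcal Q:=\{q\in\Omega^2:q_1\ne q_2\}$.
A fluid particle $X(t)=\Phi_t(x)$ with $X(0)=x$ obeys
\begin{equation}\label{eq:particle}
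 \dot X=J\nabla\psi_{q(t)}(X),\qquad
 \psi_q:=G(\cdot,q_1)-G(\cdot,q_2).
\end{equation}
Its Lyapunov exponent, when the limit exists, is
\begin{equation}\label{eq:exponent}
 \chi(x):=\lim_{t\to\infty}\frac1t\log\|D\Phi_t(x)\|.
\end{equation}

Point vortices have been a basic model of chaotic advection since the
work of Aref and Pomphrey \cite{AP,Aref}. Computations show
$\chi>0$ in a large part of the fluid. The rigorous theory, which
rests on the splitting of separatrices \cite{Ziglin}, gives chaotic
particles only on sets of zero area. To our knowledge, it has remained
open whether any unforced point-vortex motion has $\chi>0$ on a set
of positive area. For the general problem of proving Lagrangian chaos
in deterministic fluid models, see \cite[Section 1]{BBPS}.

Close to a vortex, the expected behavior is the opposite.
Babiano, Boffetta, Provenzale and Vulpiani \cite{BBPV} concluded from
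their computations that every point vortex is surrounded by an island
on which $\chi=0$, even when the vortex itself moves chaotically.

We solve the existence problem with a chaotic set of full area.
This also shows that islands of zero exponent are not a general
feature of point-vortex flows. Write $B_r(z)$ for the open disk of
radius $r$ about $z$, and $B_r:=B_r(0)$.

\begin{theorem}\label{thm:main}
For every $\varepsilon>0$, there is a smooth, simply connected domain
$B_1\subset\Omega\subset B_{1+\varepsilon}$ with the following
property. The system \eqref{eq:vortex} has an ergodic invariant
probability measure with compact support in $\mathcal Q$ such that,
for almost every solution with respect to this measure, the limit
\eqref{eq:exponent} exists and
\begin{equation}\label{eq:main}
 0<\chi(x)<\infty\qquad\text{for Lebesgue almost every }x\in\Omega.
\end{equation}
Every smooth domain whose boundary is sufficiently $C^2$-close to
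$\partial\Omega$ has the same property.
\end{theorem}

The equations contain no noise; the measure only selects initial
positions for the vortices. It is carried by one energy level, so the
theorem does not concern Lebesgue typical vortex positions.
We do not claim a lower bound for $\chi$ uniform in $x$, nor that
particles close to a vortex eventually leave it.

\subsection*{About the use of AI}
The arguments and the text were produced by an AI model.
No numerical computation is used in the proofs.

\subsection{Related work}

Vortex cores were studied numerically in \cite{BBPV,KZ,BP,LLKZ},
in geometries different from ours. For a vortex in an analytic
time-periodic background flow, KAM theory gives invariant curves near
the singularity \cite{OOT}; see also \cite{MO}. The motions
constructed here are aperiodic. For the two-vortex system in a general
domain, see \cite{FW}.

With random forcing, much more is known. Bedrossian, Blumenthal and
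Punshon-Smith \cite{BBPS} proved positivity of the Lagrangian exponent
for the stochastic Navier--Stokes equations, and Shi \cite{Shi}
proved positivity and exponential mixing for a randomized, regularized
two-vortex model. For the standard map, positivity was proved under
small noise in \cite{BXY}; an announcement of positivity on a set of
positive area without noise is reported in \cite{Shears}.
Cadiot \cite{Cadiot} recently proved Eulerian chaos for the steadily
forced Navier--Stokes equations.

Our criterion for positivity is the invariance principle of
Furstenberg \cite{Furstenberg}, Ledrappier \cite{Ledrappier} and
Avila--Viana \cite{AV}. Its closest applications are those of
Obata--Poletti \cite{OP} to generic fiber-bunched skew products and of
Barrientos--Malicet \cite{BM} to random products of conservative
diffeomorphisms. Our fiber maps have unbounded derivatives and cannot
be perturbed at will. In place of bunching, we use Viana's
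observation \cite{Viana} that a vanishing exponent itself produces
holonomies.

The symbolic dynamics near a Hamiltonian saddle-focus is due to
Devaney \cite{Devaney} and Lerman \cite{Lerman}; we derive the
quantitative form that we need. Fan, Guo and Luo \cite{FGL} split a
three-vortex motion into transitions and waiting intervals, and follow
a passive particle through the stream function and the twist of the
waiting configuration. We use the same decomposition.

\subsection{Outline of the construction}
The proof has five steps.

\medskip
\textbf{Step 1: A homoclinic vortex motion.}
We place each vortex at the saddle point of an oval chamber and join
the chambers through thin channels. If one oval is turned by a right
angle, the weak interaction makes this equilibrium $q^*$ a
saddle-focus. A loop of the first vortex gives a transverse homoclinic
orbit $\gamma$, which moves some fluid between the two cells of the
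steady flow; see Section~\ref{sec:homoclinic}.

\medskip
\textbf{Step 2: Independent waiting times.}
Near $\gamma$ there are motions that repeat the loop, which we call a
\emph{transition}, and \emph{wait} near $q^*$ in between. The lengths
of the waits are coded by an arbitrary sequence of large integers;
see Section~\ref{sec:coding}.

\medskip
\textbf{Step 3: Crossing of streamlines.}
A particle driven by $\gamma$ has a limiting streamline as
$t\to-\infty$ and another as $t\to+\infty$. This defines two
foliations. We show that they are analytic, so that tangency on a set
of positive area would extend to a whole cell. The exchange of fluid
rules this out. No estimate of the very small crossing angle near the
vortices is needed; see Section~\ref{sec:transition}.

\medskip
\textbf{Step 4: Consequences of a zero exponent.}
If $\chi=0$ on a set of positive measure, there is an invariant
distribution of tangent directions that can be transported between
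any two typical motions with the same past, or with the same future;
see Section~\ref{sec:zero}.

\medskip
\textbf{Step 5: Two long waits.}
We lengthen the waits on both sides of one transition. The twist in
the first wait aligns the directions with one foliation, and the twist
in the second aligns them with the other. This contradicts Step~3;
see Section~\ref{sec:proof}.

\section{The homoclinic vortex motion}\label{sec:homoclinic}
We list three conditions on the domain and construct domains that
satisfy them. The later sections use only these conditions.

\subsection{Notation and conventions}
We identify $\R^2$ with $\mathbb C$. The letters $c,C$ denote positive
constants whose values may vary. The relation $A\lesssim B$ means
$A\le CB$, and $A\approx B$ means $A\lesssim B\lesssim A$.
The circle of lines through the origin is $\PP$. For a local
diffeomorphism $F$ we set $\widehat F(x,v):=(F(x),DF(x)v)$,
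$v\in\PP$. Koebe's theorems and Carath\'eodory's kernel theorem are
used in the form given in \cite[Chapter 1]{Pommerenke}.

All vortex motions below stay in a compact subset of $\mathcal Q$.
Near the $j$th vortex, $y=X-q_j$ satisfies
\begin{equation}\label{eq:near}
 \dot y=(-1)^j\frac{Jy}{|y|^2}+g_j(q,y),\qquad g_j(q,0)=0,
\end{equation}
with $g_j$ smooth. Hence $\bigl|\frac d{dt}|y|\bigr|\lesssim|y|$,
and no particle meets a vortex. Setting $\Phi_t(q_j(0))=q_j(t)$ makes
$\Phi_t$ an area-preserving homeomorphism of $\overline\Omega$,
real analytic in $\Omega$ away from the vortices.

We call $\Omega$ \emph{admissible} if the following hold.
\begin{enumerate}
\item[(A1)] The system \eqref{eq:vortex} has an equilibrium $q^*$
with eigenvalues $\pm\lambda\pm i\beta$, where $\lambda,\beta>0$.
\item[(A2)] There is an orbit $\gamma$ homoclinic to $q^*$ along which
the stable and unstable manifolds are transverse in $\{E=E(q^*)\}$.
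\item[(A3)] Put $\psi_*:=\psi_{q^*}$. For some particle driven by
$\gamma$, the function $\psi_*(X(t))$ has finite nonzero limits of
opposite signs as $t\to\pm\infty$.
\end{enumerate}

\begin{proposition}\label{prop:domain}
For every $\varepsilon>0$, there is an admissible domain with
$B_1\subset\Omega\subset B_{1+\varepsilon}$. Admissibility persists
under smooth, $C^2$-small perturbations of the boundary.
\end{proposition}

\subsection{Construction}
The chamber is the Neumann oval
\[
 N:=f(B_1)\subset B_2,\qquad f(z):=\frac{2z}{2-z^2},
\]
which is symmetric about both axes. By Lemma~\ref{lem:oval}, its Robin
function satisfies
\begin{equation}\label{eq:robin}
 R_N(x)=\tfrac12x_1^2-\tfrac52x_2^2+O(|x|^4),
\end{equation}
and the one-vortex equation $\dot x=\frac12J\nabla R_N(x)$ has an
orbit $\gamma_0$ homoclinic to $0$ with
\begin{equation}\label{eq:loop}
 \re z_0(t)<0,\qquad z_0(t):=f^{-1}(\gamma_0(t)).
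\end{equation}

Fix a real number $p>10$, and let
\[
 K:=\overline N\cup\overline{B_{p/2-4}(p/2)}
 \cup(p+i\overline N)\cup[0,p].
\]
For small $\eta>0$, choose a smooth, simply connected domain
$\Omega_\eta$, symmetric about the real axis, that contains the
$\eta$-neighborhood of $K$ and lies in its open $2\eta$-neighborhood.
Let $\vartheta$ be a smooth cutoff, radial about $p$, equal to $1$ on
$B_{5/2}(p)$ and supported in $B_3(p)$. For $s$ in a small fixed
interval about $1$, let $\Omega$ be the image of $\Omega_\eta$ under
\[
 x\longmapsto x+(s-1)\vartheta(x)(x-p).
\]
This map is $2$-bi-Lipschitz, preserves $[0,p]$, and dilates the second
oval by $s$. In the next two lemmas, constants may depend on $p$ but
not on $\eta$ or $s$.

Let $w$ map $\Omega$ conformally onto the strip $|\im w|<\pi/2$,
with $w(0)=0$ and $w'(0)>0$. It is real and increasing on $[0,p]$.
On this segment the conformal radius $2/w'$ lies between one and four
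times the distance to $\partial\Omega$. That distance is at least
$\eta/2$, and it is at most $2\eta$ on $[5/2,3]$. Thus
\begin{equation}\label{eq:ell}
 1\lesssim w'\le\frac4\eta\quad\text{on }[0,p],
 \qquad \ell:=w(p)\ge\frac1{8\eta}.
\end{equation}
By the kernel theorem, as $\eta\to0$,
\[
 e^w\longrightarrow\frac{1+f^{-1}}{1-f^{-1}}\quad\text{on }N,
\]
and $w-\ell$ converges on $p+isN$ to the normalized conformal map of
that oval onto the strip. The convergence holds with all derivatives
on compact subsets, uniformly in $s$. In the same sense, $R$ converges
to the Robin functions of the ovals.

Finally,
\begin{equation}\label{eq:green}
 \begin{aligned}
 G(x,y)&=\log\left|\frac{e^{w(x)}+e^{\overline{w(y)}}}
                       {e^{w(x)}-e^{w(y)}}\right|\\
 &=2\re(e^{w(y)})\re(e^{-w(x)})+O\bigl(e^{-2\re(w(x)-w(y))}\bigr)
 \end{aligned}
\end{equation}
when $\re(w(x)-w(y))\ge1$. Derivatives of the remainder in the
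variables $w(x),w(y)$ obey the same bound.

\begin{lemma}[The saddle-focus]\label{lem:focus}
For small $\eta$, there is $s=s(\eta)\to1$ such that
\textup{(A1)} and \textup{(A2)} hold. The points $q_1^*,q_2^*$ are
real, and as $\eta\to0$,
\[
 q^*\to(0,p),\qquad \gamma\to(\gamma_0,p)\ \text{uniformly},
 \qquad|\gamma(t)-q^*|\lesssim e^{-|t|}.
\]
\end{lemma}
\begin{proof}
\noindent\textbf{Step 1: The eigenvalues.}
On compact subsets of $N\times(p+isN)$, \eqref{eq:green} gives
\begin{equation}\label{eq:coupling}
 G(q_1,q_2)=2e^{-\ell}P_1(q_1)P_2(q_2)+O(e^{-2\ell}),
\end{equation}
where $P_1:=\re e^w$ and $P_2:=\re e^{\ell-w}$.
Thus \eqref{eq:vortex} converges to the product of the one-vortex
systems of the ovals. By \eqref{eq:robin}, $E$ has a unique critical
point $q^*$ near $(0,p)$. It depends continuously on $s$ and is real
by symmetry. Write $q=q^*+(x,y)$. By the same symmetry, the quadratic
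part of $E$ is
\[
 \tfrac12\bigl(e_1x_1^2-e_2x_2^2-e_3y_1^2+e_4y_2^2\bigr)
 -k_1x_1y_1-k_2x_2y_2,
\]
where
\[
 (e_1,e_2,e_3,e_4)\to\tfrac12\bigl(1,5,5s^{-2},s^{-2}\bigr).
\]
At $q_j^*$, the horizontal derivative of $P_j$ has a nonzero limit
and its vertical derivative vanishes. Hence \eqref{eq:coupling} gives
$|k_1|\approx e^{-\ell}$ and $k_2=O(e^{-2\ell})$.
Eliminating $x_2,y_2$ from the linearized equations, we obtain
\[
 \frac{d^2}{dt^2}\begin{pmatrix}x_1\\y_1\end{pmatrix}
 =\begin{pmatrix}
 e_1e_2+k_1k_2&-e_2k_1+e_3k_2\\
 e_4k_1-e_1k_2&e_3e_4+k_1k_2
 \end{pmatrix}\begin{pmatrix}x_1\\y_1\end{pmatrix}.
\]
The difference of the diagonal entries is continuous in $s$ and tends
to $\frac54(1-s^{-4})$. It therefore vanishes for some $s(\eta)\to1$.
The off-diagonal entries have opposite signs, so this matrix has
nonreal eigenvalues. Their square roots are the eigenvalues at $q^*$.
This proves (A1), with $\lambda\to\sqrt5/2>1$.

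\medskip
\noindent\textbf{Step 2: The homoclinic orbit.}
The stable and unstable manifolds of the limiting product system are
products of curves. Along $(\gamma_0,p)$, their tangent planes are
spanned by $(\dot\gamma_0,0)$ and, respectively, the stable or the
unstable line of the second saddle. They are therefore transverse in
the three-dimensional energy level. Compact pieces of these manifolds
vary continuously in $C^1$ with the vector field, and both remain in
the energy level of the equilibrium. The transverse intersection thus
persists for small $\eta$. The convergence and decay of $\gamma$
follow from the stable manifold theorem and $\sqrt5/2>1$.
\end{proof}

\subsection{Exchange of fluid}
Condition (A3) follows from a calculation of Melnikov type whose
integrand has one sign.

\begin{lemma}[Exchange of fluid]\label{lem:exchange}
For small $\eta$, the orbit $\gamma$ of Lemma~\ref{lem:focus}
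satisfies \textup{(A3)}.
\end{lemma}
\begin{proof}
\noindent\textbf{Step 1: The flow between the vortices.}
Set
\[
 w_j:=w(q_j^*),\qquad\delta:=e^{-(w_2-w_1)/2}\approx e^{-\ell/2},
 \qquad\xi=\xi_1+i\xi_2:=w-\frac{w_1+w_2}2,
\]
and
\[
 \alpha_1(t):=\re e^{w(\gamma_1(t))-w_1},\qquad
 \alpha_2(t):=\re e^{w_2-w(\gamma_2(t))}.
\]
Then $|\alpha_j(t)-1|\lesssim e^{-|t|}$. As $\eta\to0$,
we have $\alpha_2(t)\to1$ and, by \eqref{eq:loop},
\begin{equation}\label{eq:alpha}
 \alpha_1(t)\to\alpha(t):=\re\frac{1+z_0(t)}{1-z_0(t)}<1.
\end{equation}
On the box $|\xi_1|\le1$, $|\xi_2|\le\pi/3$, formula
\eqref{eq:green} gives, in $C^1$ with respect to $\xi$,
\begin{equation}\label{eq:middle}
 \begin{aligned}
 \psi_*&=-4\delta\sinh\xi_1\cos\xi_2+O(\delta^2),\\
 \psi_{\gamma(t)}-\psi_*
 &=2\delta\bigl[(\alpha_1-1)e^{-\xi_1}-(\alpha_2-1)e^{\xi_1}\bigr]
   \cos\xi_2+O(\delta^2e^{-|t|}).
 \end{aligned}
\end{equation}
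By reflection in the strip, $\psi_*=0$ on $\xi_1=0$.

In these coordinates the particle equation is
$\dot\xi=mJ\nabla_\xi\psi_{\gamma(t)}$, where $m:=|w'|^2$.
Koebe's distortion theorem gives $|\nabla_\xi\log m|\lesssim1$
on the box. The point $\xi=0$ belongs to $[0,p]$, so by
\eqref{eq:ell} the value $m_0$ of $m$ at $\xi=i\pi/4$ satisfies
$1\lesssim m_0\lesssim|\log\delta|^2$.

\medskip
\noindent\textbf{Step 2: The change of $\psi_*$.}
Take the particle with $\xi(0)=i\pi/4$, and let
$t_\eta:=\delta^{-1/2}$. Its speed in the box is $O(\delta m_0)$,
so $\xi(t)=i\pi/4+o(1)$ uniformly for $|t|\le t_\eta$.
On this interval, \eqref{eq:middle} yields
\[
 \frac d{dt}\psi_*(X(t))
 =m\nabla_\xi\psi_*\cdot J\nabla_\xi(\psi_{\gamma(t)}-\psi_*)
 =4\delta^2m_0\bigl[\alpha_1-\alpha_2+o(1)e^{-|t|}\bigr].
\]
By dominated convergence,
\begin{equation}\label{eq:kick}
 \psi_*(X(\pm t_\eta))=\delta^2m_0\bigl(c_\pm+o(1)\bigr),\qquad
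 c_\pm:=4\int_0^{\pm\infty}(\alpha(t)-1)\,dt,
\end{equation}
and \eqref{eq:alpha} gives $c_+<0<c_-$.

\medskip
\noindent\textbf{Step 3: The remaining times.}
Let $h:=\frac12\delta^2m_0\min|c_\pm|\gtrsim\delta^2$, and suppose
$h\le|\psi_*(x)|\le1$. The maximum principle gives
\[
 \log\frac c{|x-q_j^*|}\le G(x,q_j^*)\le\log\frac C{|x-q_j^*|},
\]
so $|x-q_j^*|\gtrsim1$ for both $j$. For one $j$ we have
$G(x,q_j^*)\ge h$. Koebe's estimates for the Riemann map centered at
this $q_j^*$ give $\dist(x,\partial\Omega)\gtrsim h^2$.
For $|t|\ge t_\eta$, the functions $\psi_*$ and
$\psi_{\gamma(t)}-\psi_*$ are harmonic on $B_{ch^2}(x)$ and bounded
there by $C$ and $Ce^{-|t|}$, respectively. Hence
\[
 \left|\frac d{dt}\psi_*(X(t))\right|\lesssim h^{-4}e^{-|t|}
\]
as long as $h\le|\psi_*(X(t))|\le1$. Since
$h^{-4}e^{-t_\eta}=o(h)$, this condition holds for all
$|t|\ge t_\eta$. The two limits exist and have the signs in
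\eqref{eq:kick}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:domain}]
The domain constructed above is admissible and lies between the disks
of radii $p/2-4$ and $p/2+3$ about $p/2$. Take $p$ large, translate,
and use the scaling $(t,x)\mapsto(r^2t,rx)$ of the equations.

Under a small perturbation of the boundary, $G$ and $R$ change little,
with their derivatives, on compact subsets. Thus (A1) and (A2) persist,
with uniform exponential decay of $\gamma$. Near the two limiting
level sets in (A3), we have
$|\frac d{dt}\psi_*(X(t))|\lesssim e^{-c|t|}$ for large $|t|$,
uniformly in the perturbation. Continuous dependence on a long finite
time interval then gives (A3).
\end{proof}

\section{Transitions and waiting intervals}\label{sec:coding}
From now on $\Omega$ is a fixed admissible domain, and constants may
depend on it. We code the motions near $\gamma$ by their waiting times.

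For a large integer $k_0$, let
\[
 \mathcal A:=\{k_0,k_0+1,\dots\},\qquad
 \Sigma:=\mathcal A^{\Z},\qquad
 \overline\Sigma:=(\mathcal A\cup\{\infty\})^{\Z},
\]
with the shift $(\sigma a)_n=a_{n+1}$. Put
$\kappa:=2\pi\lambda/\beta$ and
\[
 \rho(a,b):=\sup_{j:\,a_j\ne b_j}2^{-|j|}e^{-\kappa\min(a_j,b_j)},
 \qquad\rho(a,a):=0.
\]

\begin{proposition}\label{prop:coding}
For large $k_0$ and a suitable time origin on $\gamma$, there are
solutions $q^a$ of \eqref{eq:vortex}, all contained in one compact
subset of $\mathcal Q$, and times $\tau(a)\in(0,\infty]$, indexed by
$a\in\overline\Sigma$, with the following properties.
\begin{enumerate}
\item[(i)] If $a_0<\infty$, then $\tau(a)\approx a_0$ and
$q^a(\tau(a)+t)=q^{\sigma a}(t)$. If $a_0=\infty$, then
$\tau(a)=\infty$. If $a_{-1}=a_0=\infty$, then $q^a=\gamma$.
\item[(ii)] For $0\le t<\tau(a)$, we have
$|q^a(t)-q^*|\lesssim e^{-c\min(t,\tau(a)-t)}$.
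\item[(iii)] We have $|q^a(0)-q^b(0)|\lesssim\rho(a,b)$.
If $a_0=b_0<\infty$, then also
$|\tau(a)-\tau(b)|\lesssim\rho(a,b)$.
\end{enumerate}
\end{proposition}
\begin{proof}
\noindent\textbf{Step 1: The transition.}
At a saddle-focus of a real analytic Hamiltonian with two degrees of
freedom, there are real analytic symplectic coordinates in which the
Hamiltonian depends only on $x_1y_1+x_2y_2$ and $x_1y_2-x_2y_1$.
This is Moser's theorem \cite{Moser,Russmann}; see also \cite{Lerman}.
In complex notation, it gives coordinates
$(\zeta_s,\zeta_u)\in\mathbb C^2$ near $q^*$ in which
$I:=\zeta_s\zeta_u$ is conserved and
\begin{equation}\label{eq:normal}
 \dot\zeta_s=-\Lambda(I)\zeta_s,\qquad
 \dot\zeta_u=\Lambda(I)\zeta_u,\qquad\Lambda(0)=\lambda+i\beta.
\end{equation}
Here $\Lambda$ and $E$ are real analytic functions of $I$, and $E$ has
nonzero differential at $I=0$. The level $E=E(q^*)$ is thus given by
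an analytic curve $I=I(\iota)$, with $\iota$ real, $I(0)=0$ and
$I'(0)\ne0$.

Let $\gamma$ leave this neighborhood through
$\gamma(0)=(0,\zeta_u^0)$ and return through $(\zeta_s^0,0)$.
Within the energy level, use coordinates $(\iota,\phi)$ on the exit
section $\zeta_u=\zeta_u^0e^{i\phi}$, and $(\iota',\phi')$ on the
entry section $\zeta_s=\zeta_s^0e^{i\phi'}$.
The unstable and stable manifolds meet these sections in $\iota=0$
and $\iota'=0$. For the map along $\gamma$, condition (A2) therefore
says that $\partial\iota'/\partial\phi\ne0$ at the origin.
We may write this map as
\[
 \phi=\phi_{\rm out}(\iota,\iota'),\qquad
 \phi'=\phi_{\rm in}(\iota,\iota'),\qquad
 |\iota|,|\iota'|\le\bar\iota,
\]
with analytic functions vanishing at the origin.

\medskip
\noindent\textbf{Step 2: The wait.}
For small $\iota>0$, \eqref{eq:normal} shows that the passage from
entry to exit takes the time
\[
 T(\iota)=\frac{\log|\zeta_s^0\zeta_u^0/I(\iota)|}{\re\Lambda(I(\iota))}.
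\]
The sum of the entry and exit angles equals, modulo $2\pi$,
\[
 \Theta(\iota):=\arg\frac{I(\iota)}{\zeta_s^0\zeta_u^0}
 +T(\iota)\im\Lambda(I(\iota))
 =\frac\beta\lambda\log\frac1\iota+O(1).
\]
Moreover, $\iota T'\to-1/\lambda$ and
$\iota\Theta'\to-\beta/\lambda$ as $\iota\to0$. Hence
\[
 \Theta^{-1}(\phi)\approx|(\Theta^{-1})'(\phi)|
 \approx e^{-\lambda\phi/\beta}\qquad\text{for large }\phi.
\]

\medskip
\noindent\textbf{Step 3: The sequence of waits.}
Let the $n$th transition lead from $\iota_{n-1}$ to $\iota_n$.
Successive transitions fit together if
\begin{equation}\label{eq:chain}
 \iota_n=\Theta^{-1}\bigl(2\pi a_n
 +\phi_{\rm in}(\iota_{n-1},\iota_n)
 +\phi_{\rm out}(\iota_n,\iota_{n+1})\bigr),\qquad n\in\Z.
\end{equation}
We set $\Theta^{-1}(\infty):=0$, which represents an infinite wait.
For large $k_0$, the right side of \eqref{eq:chain} is a contraction of
$[0,\bar\iota]^{\Z}$ in the supremum norm. Its fixed point satisfies
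$\iota_n\approx e^{-\kappa a_n}$.
Let $q^a(0)$ be the starting point of the zeroth transition, and let
$\tau(a)$ be the duration of that transition plus $T(\iota_0)$.
Then (i) holds, and \eqref{eq:normal} gives (ii).

For (iii), set $d_n:=|\iota_n(a)-\iota_n(b)|$. We always have
$d_n\lesssim e^{-\kappa\min(a_n,b_n)}$. If $a_n=b_n$ and $k_0$ is
large, \eqref{eq:chain} gives $d_n\le\frac12\max(d_{n-1},d_{n+1})$.
Iteration yields $d_n\lesssim2^{|n|}\rho(a,b)$, and hence the first
estimate. The second follows from \eqref{eq:chain} with $n=0$,
since $|T'|\approx|\Theta'|$.
\end{proof}

\section{Particle motion during one transition}\label{sec:transition}
We compare the particle motion with the steady flow $\varphi^t$ of
$J\nabla\psi_*$.

\subsection{The steady flow}
Map $\Omega$ conformally onto a disk so that $q_1^*$ and $q_2^*$ become
mirror images in a diameter. Then $\psi_*$ is odd under the
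reflection. The two cells $\{\pm\psi_*>0\}$ are therefore simply
connected, and $|\psi_*|$ is the Green function of each, with pole at
its vortex. Let $U$ be the union of the cells with the vortices removed.

For $h\ne0$, the streamline $\{\psi_*=h\}$ is an analytic Jordan
curve without stagnation points. If $\sum c_nz^n$ is the Riemann map
of its cell, centered at the vortex, it encloses the area
\[
 A(h)=\pi\sum_{n\ge1}n|c_n|^2e^{-2n|h|}.
\]
This area is strictly monotone on each half-line. The period of the
streamline is $|A'(h)|$, whose derivative never vanishes. Thus $U$
has analytic coordinates
$(h,\theta)\in(\R\setminus\{0\})\times\R/2\pi\Z$, with $h=\psi_*$,
in which
\begin{equation}\label{eq:twist}
 \varphi^t(h,\theta)=(h,\theta+t\nu(h)),\qquad
 \nu(h)\ne0,\quad\nu'(h)\ne0.
\end{equation}

\subsection{The limiting streamlines}
Let $q(t)$ be a solution with $|q(t)-q^*|\lesssim e^{-ct}$ for $t\ge0$.
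Denote by $U^+$ the set of $x\in\Omega\setminus\{q_1(0),q_2(0)\}$ for
which
\[
 h^+(x):=\lim_{t\to\infty}\psi_*(\Phi_t(x))
\]
exists in $\R\setminus\{0\}$.

\begin{lemma}[Limiting streamlines]\label{lem:wave}
The following statements hold.
\begin{enumerate}
\item[(i)] The set $U^+$ is open and has full area. The limit
$W^+:=\lim_{t\to\infty}\varphi^{-t}\circ\Phi_t$ is a $C^2$
diffeomorphism of $U^+$ onto $U$, and $h^+=\psi_*\circ W^+$ is real
analytic.
\item[(ii)] For $h\ne0$, the Jordan curve $\{h^+=h\}$ encloses the
area $A(h)$. It encloses $q_1(0)$ if and only if $h>0$.
\item[(iii)] Suppose $T_k\approx k$, and let $q^k$ be solutions with
$|q^k-q|\lesssim e^{-ck}$ on $[0,T_k]$ and particle flows $\Phi^k_t$.
Then $W_k:=\varphi^{-T_k}\circ\Phi^k_{T_k}$ converges to $W^+$ in
$C^1$ on compact subsets of $U^+$, and $W_k^{-1}$ converges to
$(W^+)^{-1}$ in $C^1$ on compact subsets of $U$.
Both errors are exponentially small in $k$.
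\end{enumerate}
\end{lemma}
\begin{proof}
\noindent\textbf{Step 1: Convergence.}
While $X(t)\in U$, the point $\varphi^{-t}(X(t))$ moves with the
vector field
\[
 V_t(y):=D\varphi^t(y)^{-1}
 J\nabla(\psi_{q(t)}-\psi_*)(\varphi^t(y)).
\]
Let $K\Subset K'\subset U$ be closed annuli bounded by streamlines.
For large $t$, \eqref{eq:twist} gives
$\|V_t\|_{C^3(K')}\le C_{K'}(1+t)^4e^{-ct}$.
Thus, for large $t_0$, the flow $\Psi_{t,t'}$ of $V$ from time $t$ to
time $t'$ maps $K$ into $K'$ for all $t,t'\ge t_0$. It converges
exponentially in $C^2(K)$ when either time tends to infinity.

If $x\in U^+$, choose $K$ and $t_0$ so that $\Phi_{t_0}(x)$ is
interior to $K$. Near $x$ we then have
$W^+=\Psi_{t_0,\infty}\circ\varphi^{-t_0}\circ\Phi_{t_0}$.
On any $K$, its inverse is
$\Phi_{t_0}^{-1}\circ\varphi^{t_0}\circ\Psi_{\infty,t_0}$.
Hence $U^+$ is open and $W^+$ is a $C^2$ diffeomorphism onto $U$.
For (iii), use continuous dependence on $[0,t_0]$. On $[t_0,T_k]$,
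the fields associated with $q^k$ and $q$ differ by $O(k^4e^{-ck})$
in $C^3(K')$, and Gr\"onwall's inequality applies with an integrable
coefficient.

\medskip
\noindent\textbf{Step 2: Full area and enclosed area.}
Along a particle,
$\frac d{dt}\psi_{q(t)}(X)=\partial_q\psi_{q(t)}(X)\cdot\dot q$.
The functions $\partial_q\psi_{q(t)}$ are bounded in $L^1(\Omega)$.
Area preservation therefore gives
\[
 \int_0^\infty\!\!\int_\Omega
 \left|\frac d{dt}\psi_{q(t)}(\Phi_t(x))\right|dx\,dt
 \lesssim\int_0^\infty|\dot q|\,dt<\infty.
\]
Thus $\psi_{q(t)}\circ\Phi_t$ has a finite limit almost everywhere.
The limit has the same distribution as $\psi_*$, so it is nonzero
almost everywhere. A particle with a finite limit stays away from the
vortices, and $\psi_*(X(t))$ has the same limit. Hence $U^+$ has full
area.

For large $t$, the image of $\{h^+=h\}$ under $\Phi_t$ is a Jordan
curve winding once around an arbitrarily thin annulus about
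$\{\psi_*=h\}$. Since $\Phi_t$ is an area-preserving homeomorphism
that carries the vortices, (ii) follows.

\medskip
\noindent\textbf{Step 3: Analyticity.}
For large $t$, the vortices lie on the stable manifold $\zeta_u=0$
of \eqref{eq:normal}. Together with the particle they form an
autonomous analytic system in $(\zeta_s,h,\theta)$. Fix $x\in U^+$
and let $h_0:=h^+(x)$. Near $(\zeta_s,h)=(0,h_0)$, the return map to
$\theta=0$ is analytic and has the form
\[
 (\zeta_s,h)\longmapsto
 \bigl(e^{-(\lambda+i\beta)t(\zeta_s,h)}\zeta_s,\ h+O(|\zeta_s|)\bigr),
 \qquad t(0,h_0)>0.
\]
Regard $\zeta_s$ as a vector in $\R^2$ and complexify the three real
variables. On a small complex neighborhood of $(0,h_0)$, this map
contracts $|\zeta_s|$ by a fixed factor and changes $h$ by at most
$C|\zeta_s|$. On a smaller neighborhood all its iterates are defined
and converge uniformly. The limit of their $h$-components is therefore
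holomorphic. Near $x$, the function $h^+$ is the composition of this
limit with the analytic map to a late crossing of $\theta=0$.
\end{proof}

For a solution converging to $q^*$ as $t\to-\infty$, the same lemma
holds in backward time. We denote its objects by $U^-,W^-,h^-$.

\subsection{Crossing of the two foliations}
\begin{proposition}\label{prop:crossing}
For the homoclinic motion $\gamma$, the level curves of $h^+$ and $h^-$
are transverse at almost every point of $\Omega$.
\end{proposition}
\begin{proof}
Otherwise, by Lemma~\ref{lem:wave}(i), the analytic function
$\nabla h^+\cdot J\nabla h^-$ vanishes identically on a connected
component $V$ of $U^+\cap U^-$.

Let $x\in V$, and let $C^\pm$ be the level curves of $h^\pm$ through
$x$. The component $C$ of $C^+\cap V$ containing $x$ is open in $C^+$,
and $h^-$ is constant on it. Hence its closure lies in the compact set
$C^+\cap C^-\subset U^+\cap U^-$. Since $V$ is relatively closed in
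$U^+\cap U^-$, that closure lies in $V$. Thus $C=C^+\subset C^-$,
and the two Jordan curves coincide. By Lemma~\ref{lem:wave}(ii), the
numbers $h^\pm(x)$ have the same sign and the same value of $A$.
They are therefore equal.

It follows that
\[
 V=\{h^+\in\mathcal I\}=\{h^-\in\mathcal I\},\qquad
 h^+=h^-\quad\text{on }V,
\]
for an open interval $\mathcal I$ not containing $0$.
If $\mathcal I$ had a finite nonzero endpoint $h$, continuity of
$(W^\pm)^{-1}$ would give $\{h^+=h\}=\{h^-=h\}$.
This curve would lie in $\overline V\cap U^+\cap U^-=V$, which is
impossible. Hence $\mathcal I$ is $(0,\infty)$ or $(-\infty,0)$.

By (A3), there is a point $x_0$ with $h^+(x_0)h^-(x_0)<0$.
One of these two values belongs to $\mathcal I$. Then $x_0\in V$,
so the values are equal, a contradiction.
\end{proof}

\section{Particles with zero exponent}\label{sec:zero}
We now take the waiting times to be independent and describe the
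rigidity forced by a vanishing exponent.

\subsection{The map over one cycle}
Let $\mu$ be the Bernoulli measure on $\Sigma$ that gives the symbol
$k$ a probability proportional to $e^{-k^2}$. Write $\Phi^a_t$ for the
particle flow of $q^a$. When the relevant symbols are finite, set
\[
 F_a:=\Phi^a_{\tau(a)},\qquad
 \mathcal F(a,x):=(\sigma a,F_a(x)),\qquad
 \mathcal F^n(a,x)=:(\sigma^na,F_a^n(x)).
\]
The map $\mathcal F$ preserves $\mu\times dx$. Define
\[
 M(a,x):=\frac1{d(x)}\exp\left(\frac{e^{C_0a_0}}{r(a,x)}\right),
\]
where
\[
 d(x):=\min\bigl(1,\dist(x,\partial\Omega)\bigr),\qquad
 r(a,x):=\min\bigl(1,|x-q_1^a(0)|,|x-q_2^a(0)|\bigr).
\]
Since $1/r$ is integrable in two dimensions,
$\log M\in L^1(\mu\times dx)$.
The next lemma is proved in Appendix~\ref{app:flow}.

\begin{lemma}[One-cycle estimates]\label{lem:cycle}
For a sufficiently large $C_0$, the following holds for all
$a,b\in\overline\Sigma$ with $a_0=b_0<\infty$.
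With $M=M(a,x)$, we have $\|D\Phi^a_t(x)\|\le M$ for
$0\le t\le\tau(a)$. If $|x-y|+\rho(a,b)\le1/M$, then $F_b$ is smooth
near $y$ and
\[
 |F_a(x)-F_b(y)|+\|DF_a(x)-DF_b(y)\|
 \le M\bigl(|x-y|+\rho(a,b)\bigr).
\]
The same estimates hold for the preceding cycle in backward time,
with $a_{-1},b_{-1}$ in place of $a_0,b_0$.
\end{lemma}

By the Furstenberg--Kesten theorem, the limit of
$|n|^{-1}\log\|DF_a^n(x)\|$ exists almost everywhere as
$n\to\pm\infty$. Since the determinants equal $1$, the two limits are
equal and nonnegative almost everywhere \cite[Chapter 3]{Arnold}.
Let $Z\subset\Sigma\times\Omega$ be the invariant set where they
vanish.

For $a\in\overline\Sigma$ with $a_n<\infty$ for all $n\ge0$, let
$Z_a^+$ be the set of $x$, other than the vortices, such that
\[
 \log\|DF_a^n(x)\|=o(n),\qquad
 \log M(\mathcal F^n(a,x))=o(n)\qquad(n\to+\infty).
\]
Define $Z_a^-$ in the same way in backward time. By the ergodic
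theorem, for $\mu$-almost every $a$ both sets agree with the section
$Z_a$ up to sets of zero area.

\subsection{Holonomies}
We call $a^+:=(a_n)_{n\ge0}$ the future of $a$ and
$a^-:=(a_n)_{n<0}$ its past.

\begin{lemma}[Holonomies]\label{lem:holonomy}
Let $a,b\in\overline\Sigma$ have the same future, consisting of finite
symbols. For $x\in Z_a^+$, there is a unique $y=H^+_{a,b}(x)$ such that
$|F_a^n(x)-F_b^n(y)|\to0$ exponentially. The limit
\[
 L^+_{a,b}(x):=\lim_{n\to\infty}DF_b^n(y)^{-1}DF_a^n(x)
\]
exists, and the following hold.
\begin{enumerate}
\item[(i)] The map $H^+_{a,b}$ is an area-preserving bijection of
$Z_a^+$ onto $Z_b^+$.
\item[(ii)] The maps
$\widehat H^+_{a,b}(x,v):=(H^+_{a,b}(x),L^+_{a,b}(x)v)$ satisfy
\[
 \widehat H^+_{b,b'}\circ\widehat H^+_{a,b}=\widehat H^+_{a,b'},\qquad
 \widehat H^+_{\sigma a,\sigma b}\circ\widehat F_a
 =\widehat F_b\circ\widehat H^+_{a,b}.
\]
\item[(iii)] There is $C(a,x)$ such that
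$\rho(a,b)\le1/C(a,x)$ implies
\[
 |H^+_{a,b}(x)-x|+\|L^+_{a,b}(x)-\mathrm{Id}\|\le C(a,x)\rho(a,b).
\]
\end{enumerate}
For sequences with the same past, consisting of finite symbols,
there are maps $\widehat H^-_{a,b}$ on $Z_a^-\times\PP$ with the
corresponding properties in backward time.
\end{lemma}
\begin{proof}
\noindent\textbf{Step 1: Existence.}
Put $x_n:=F_a^n(x)$, $A_n:=DF_a^n(x)$ and $\rho:=\rho(a,b)$.
Then $\rho(\sigma^na,\sigma^nb)=2^{-n}\rho$.
Fix a small $\epsilon>0$. In this proof constants may depend on
$a,x,\epsilon$, but not on $b$. We have
\[
 \|A_n^{\pm1}\|+M(\sigma^na,x_n)\lesssim e^{\epsilon n}.
\]
Write an orbit for $b$ as $y_n=x_n+A_nv_n$. Its equation is
$v_{n+1}=v_n+N_n(v_n)$, where
\[
 N_n(v):=A_{n+1}^{-1}\bigl[F_{\sigma^nb}(x_n+A_nv)-x_{n+1}\bigr]-v.
\]
Whenever $|A_nv|+2^{-n}\rho\le1/M(\sigma^na,x_n)$,
Lemma~\ref{lem:cycle} gives
\begin{equation}\label{eq:N}
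 |N_n(0)|\lesssim e^{2\epsilon n}2^{-n}\rho,\qquad
 \|DN_n(v)\|\lesssim e^{4\epsilon n}\bigl(|v|+2^{-n}\rho\bigr).
\end{equation}
Fix a large $C_1$, and then choose $n_0\ge0$ so that $(4/5)^{n_0}\rho$
is sufficiently small. By \eqref{eq:N}, the right side of
\begin{equation}\label{eq:fixed}
 v_n=-\sum_{j\ge n}N_j(v_j),\qquad n\ge n_0,
\end{equation}
is a contraction of the ball
\[
 \sup_{n\ge n_0}(3/2)^n|v_n|\le C_1(4/5)^{n_0}\rho.
\]
Its fixed point gives $y:=(F_b^{n_0})^{-1}(y_{n_0})$.
The matrices $B_n:=A_n^{-1}DF_b^n(y)$ have determinant $1$ and satisfy
\[
 B_{n+1}=(\mathrm{Id}+DN_n(v_n))B_n,\qquad
 \sum_{n\ge n_0}\|DN_n(v_n)\|\lesssim\rho.
\]
They converge, and $L^+_{a,b}(x)$ is the inverse of the limit.
For small $\rho$ we may take $n_0=0$, which gives (iii).

\medskip
\noindent\textbf{Step 2: Uniqueness and area.}
Consider two orbits converging exponentially to $(x_n)$, and take
$\epsilon$ small relative to their rates. For large $n$, both solve
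\eqref{eq:fixed}, and the Lipschitz constants in \eqref{eq:N} are
summable. Hence they coincide. This proves uniqueness, from which (ii)
follows. The matrices $B_n$ are bounded, and the values of $r$ and $d$
at $y_n$ are comparable to those at $x_n$. Thus $y\in Z_b^+$, and
$H^+_{b,a}$ is the inverse of $H^+_{a,b}$.

Restricting the sum in \eqref{eq:fixed} to $j<n'$ gives a contraction
of the same ball. Its fixed point describes the orbit with
$y_{n'}=x_{n'}$, and by \eqref{eq:N} it converges to the original
fixed point as $n'\to\infty$. Therefore
\[
 H^+_{a,b}(x)=\lim_{n\to\infty}(F_b^n)^{-1}(F_a^n(x)).
\]
Each map on the right preserves area. Fatou's lemma, applied to open
sets, shows that $H^+_{a,b}$ sends area on $Z_a^+$ to a measure bounded
by area. The same is true of its inverse, which proves (i).
\end{proof}

\subsection{The invariance principle}
The next proposition is a version of the invariance principle of
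\cite{Ledrappier,AV}. We include a proof because no integrability
of $\log\|L^\pm_{a,b}\|$ is available.

\begin{proposition}\label{prop:invariance}
Suppose $Z$ has positive measure. Then there is a set
$\Sigma_0\subset\Sigma$ of full measure, invariant under $\sigma^{\pm1}$
and under changes of finitely many symbols, and there are probability
measures $m_a$ on $(Z_a^+\cap Z_a^-)\times\PP$, $a\in\Sigma_0$,
with the following properties.
\begin{enumerate}
\item[(i)] The projection of $m_a$ to $\Omega$ is at most $C\,dx$,
with $C$ independent of $a$.
\item[(ii)] We have $m_{\sigma a}=(\widehat F_a)_*m_a$.
\item[(iii)] For each choice of sign, if $a,b\in\Sigma_0$ and
$a^\pm=b^\pm$, then $m_b=(\widehat H^\pm_{a,b})_*m_a$.
\end{enumerate}
\end{proposition}
\begin{proof}
\noindent\textbf{Step 1: A stationary direction.}
Since $\mu$ is ergodic, the area of $Z_a$ is almost surely a positive
constant. Normalize the restriction of $\mu\times dx$ to $Z$.
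As $\PP$ is compact, this measure has a lift to $Z\times\PP$ invariant
under $(a,x,v)\mapsto(\sigma a,\widehat F_a(x,v))$
\cite[Theorem 1.5.10]{Arnold}. Regard $(a,x,v)$ as a random variable
with this law, and let $m_a$ be the conditional law of $(x,v)$ given
$a$. Then $a$ has law $\mu$, and (i) and (ii) hold almost surely.

Let $\bar a$ be obtained from $a$ by replacing every symbol of the
past with $k_0$. Define
\[
 (y,\omega):=\widehat H^+_{a,\bar a}(x,v),\qquad Y:=(a^+,y).
\]
By Lemma~\ref{lem:holonomy}(i), the conditional law of $y$ given $a$
is normalized area on $Z^+_{\bar a}$. Thus $a^-$ is independent of $Y$.
We shall prove that $a^-$ is independent of $(Y,\omega)$.

Let $(Y_n,\omega_n)$, $n\in\Z$, be the stationary sequence obtained
by iterating the dynamics. Lemma~\ref{lem:holonomy}(ii) gives
\[
 (y_1,\omega_1)=\widehat H^+_{\sigma\bar a,\overline{\sigma a}}
 \circ\widehat F_{\bar a}(y_0,\omega_0).
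\]
Hence $Y_n$ and $(a_n,Y_{n+1})$ determine each other. Moreover,
$\omega_0=P_j\omega_{-j}$ for a matrix $P_j\in SL_2(\R)$ determined by
$Y_{-j}$. This matrix is the derivative over $j$ cycles, multiplied on
the left by $L^+_{a,\bar a}(x)$ and on the right by the inverse of its
value at time $-j$. The laws of these two factors do not depend on $j$.
Since the exponent vanishes on $Z$,
\begin{equation}\label{eq:probability}
 \frac1j\log\|P_j\|\longrightarrow0\qquad\text{in probability}.
\end{equation}

\medskip
\noindent\textbf{Step 2: The entropy estimate.}
Write $\mathsf H$ for Shannon entropy and $\mathsf I$ for mutual
information. Let $Q$ be a finite partition of $\PP$ into arcs whose
endpoints are not atoms of the law of $\omega_0$, and let $Q(\omega)$
be the arc containing $\omega$. Fix $\epsilon>0$. Divide $\PP$ into
$\lceil e^{3\epsilon n}\rceil$ equal arcs, and let $S_n$ be the one
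containing $\omega_0$.

The projective action of $P_j^{-1}$ has Lipschitz constant
$\|P_j\|^2$. On the event $\|P_j\|\le e^{\epsilon n}$, the pair
$(S_n,Y_{-j})$ thus determines $\omega_{-j}$ to within
$Ce^{-\epsilon n}$. By \eqref{eq:probability}, the probability of this
event tends to $1$ uniformly for $0\le j<n$. Consequently
$Q(\omega_{-j})$ can be recovered from $(S_n,Y_{-j})$ with error
probability $o(1)$. Fano's inequality gives
\[
 \sup_{0\le j<n}\mathsf H\bigl(Q(\omega_{-j})\mid S_n,Y_{-j}\bigr)=o(1).
\]
By the chain rule and stationarity,
\[
 \begin{aligned}
 3\epsilon n+1&\ge\mathsf H(S_n)
 \ge\mathsf I(a_{-1},\dots,a_{-n};S_n\mid Y_0)
 =\sum_{j=0}^{n-1}\mathsf I(a_{-j-1};S_n\mid Y_{-j})\\
 &\ge\sum_{j=0}^{n-1}\Bigl[
 \mathsf I\bigl(a_{-j-1};Q(\omega_{-j})\mid Y_{-j}\bigr)
 -\mathsf H\bigl(Q(\omega_{-j})\mid S_n,Y_{-j}\bigr)\Bigr]\\
 &=n\,\mathsf I\bigl(a_{-1};Q(\omega_0)\mid Y_0\bigr)-o(n).
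 \end{aligned}
\]
Let $n\to\infty$, then $\epsilon\to0$, and then refine $Q$.
We obtain $\mathsf I(a_{-1};\omega_0\mid Y_0)=0$.

\medskip
\noindent\textbf{Step 3: Conclusion.}
Given $Y_{-j}$, the directions $\omega_0$ and $\omega_{-j}$ determine
each other. The chain rule therefore gives
$\mathsf I(a_{-1},\dots,a_{-n};\omega_0\mid Y_0)=0$ for all $n$.
Hence $a^-$ is independent of $(Y,\omega)$. Equivalently, on a set of
full measure, $(\widehat H^+_{a,\bar a})_*m_a$ is a function of $a^+$
alone. Lemma~\ref{lem:holonomy}(ii) now gives (iii) for the plus sign.
The same argument in backward time gives the minus sign.

Every symbol has positive probability, and there are only countably
many shifts and finite changes of symbols. Removing a further null
set gives $\Sigma_0$.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}
We show that Propositions~\ref{prop:crossing} and
\ref{prop:invariance} are incompatible unless $Z$ is null.

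\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:domain}, it suffices to treat an arbitrary
admissible domain. Suppose that $Z$ has positive measure, and fix
$a\in\Sigma_0$. For $k\in\mathcal A\cup\{\infty\}$, let $b^k$ be the
sequence obtained by replacing both $a_{-1}$ and $a_0$ with $k$.
Then $b^k\in\Sigma_0$ for finite $k$, and $q^{b^\infty}=\gamma$.

Let $U^\pm,W^\pm,h^\pm$ refer to $\gamma$. For $x\in U^\pm$, let
$g^\pm(x,v)$ be the absolute value of the sine of the angle between
$v$ and the level curve of $h^\pm$ through $x$. Set $g^\pm:=1$
elsewhere. We claim that
\begin{equation}\label{eq:alignment}
 \int g^\pm\,dm_{b^k}\longrightarrow0\qquad(k\to\infty).
\end{equation}

\medskip
\noindent\textbf{Step 1: The map over a long wait.}
Put $c^k:=\sigma^{-1}b^k$ and $T_k:=\tau(c^k)/2\approx k$.
Since $\rho(c^k,c^\infty)=\rho(b^k,b^\infty)=e^{-\kappa k}$, we have
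\begin{equation}\label{eq:halves}
 \sup_{[0,T_k]}|q^{c^k}-q^{c^\infty}|
 +\sup_{[-T_k,0]}|q^{b^k}-\gamma|\lesssim e^{-ck}.
\end{equation}
Indeed, for $|t|\le\epsilon k$ with $\epsilon$ small, this follows
from Proposition~\ref{prop:coding}(iii) and Gr\"onwall's inequality.
For the remaining times, all four solutions are exponentially close
to $q^*$ by Proposition~\ref{prop:coding}(ii) and the decay of $\gamma$.

Set
\[
 W_k^+:=\varphi^{-T_k}\circ\Phi^{c^k}_{T_k},\qquad
 W_k^-:=\varphi^{T_k}\circ\Phi^{b^k}_{-T_k}.
\]
Then
\begin{equation}\label{eq:factor}
 F_{c^k}=(W_k^-)^{-1}\circ\varphi^{2T_k}\circ W_k^+.
\end{equation}
Let $\widetilde U^+,\widetilde W^+$ be the objects of
Lemma~\ref{lem:wave} for $q^{c^\infty}$. By \eqref{eq:halves} and
part (iii) of that lemma, $W_k^+\to\widetilde W^+$ and
$(W_k^-)^{-1}\to(W^-)^{-1}$ exponentially, locally in $C^1$.

\medskip
\noindent\textbf{Step 2: Alignment.}
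The sequences $c^k$ have the same past as $\sigma^{-1}a$. Define
\[
 m:=(\widehat H^-_{\sigma^{-1}a,c^\infty})_*m_{\sigma^{-1}a}.
\]
Its projection to $\Omega$ is absolutely continuous, and
Proposition~\ref{prop:invariance} gives
\begin{equation}\label{eq:push}
 m_{b^k}=(\widehat F_{c^k}\circ\widehat H^-_{c^\infty,c^k})_*m.
\end{equation}
For $m$-almost every $(x,v)$ we have
$x\in Z^-_{c^\infty}\cap\widetilde U^+$. Fix such a point.
By Lemma~\ref{lem:holonomy}(iii) and Step~1,
\[
 \widehat W_k^+\circ\widehat H^-_{c^\infty,c^k}(x,v)
\]
converges exponentially to a point of $U\times\PP$. In the coordinates
\eqref{eq:twist}, denote its position by $(h_k,\theta_k)$ and represent
its direction by a unit vector $(\xi_k,\eta_k)$. Choosing signs, we
have $h_k\to h\ne0$, and $(\xi_k,\eta_k)\to(\xi,\eta)$ exponentially.
The steady flow $\varphi^{2T_k}$ sends this vector to
\[
 \bigl(\xi_k,\ \eta_k+2T_k\nu'(h_k)\xi_k\bigr).
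\]
If $\xi\ne0$, the second component tends to infinity in absolute value.
If $\xi=0$, the exponential rate gives $T_k\xi_k\to0$, and the vector
tends to $(0,\pm1)$. In both cases its direction becomes tangent to
the streamlines, while its base point stays in a compact subset of $U$.

The map $(W^-)^{-1}$ sends streamlines to level curves of $h^-$.
Hence \eqref{eq:factor} gives
\[
 g^-\bigl(\widehat F_{c^k}\circ\widehat H^-_{c^\infty,c^k}(x,v)\bigr)
 \longrightarrow0.
\]
Dominated convergence and \eqref{eq:push} prove \eqref{eq:alignment}
for $g^-$. For $g^+$, apply the same argument in backward time to the
sequences $\sigma b^k$, which have the same future as $\sigma a$,
using $\widehat H^+$ and the inverse of $F_{b^k}$.

\medskip
\noindent\textbf{Step 3: The contradiction.}
Let $g(x)$ be the absolute value of the sine of the angle between the
level curves of $h^+$ and $h^-$. Then $g\le g^++g^-$, and $g>0$ almost
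everywhere by Proposition~\ref{prop:crossing}. By
Proposition~\ref{prop:invariance}(i), there is $\epsilon>0$ such that
$m_{b^k}\{g<\epsilon\}\le1/2$ for all $k$. Thus
\[
 \int(g^++g^-)\,dm_{b^k}\ge\frac\epsilon2,
\]
contrary to \eqref{eq:alignment}. We conclude that $Z$ is null.

\medskip
\noindent\textbf{Step 4: Continuous time.}
For almost every $a$, the time $\sum_{j=0}^{n-1}\tau(\sigma^ja)$ is
asymptotic to $n\bar\tau$, where $\bar\tau:=\int\tau\,d\mu<\infty$.
By Lemma~\ref{lem:cycle}, the variation of $\log\|D\Phi_t^a(x)\|$ from
the start of the $n$th cycle to any time in that cycle is at most
$\log M(\mathcal F^n(a,x))$, which is $o(n)$ almost everywhere.
Therefore
\[
 \chi(x)=\frac1{\bar\tau}\lim_{n\to\infty}\frac1n\log\|DF_a^n(x)\|
 \in(0,\infty)
\]
for almost every $(a,x)$. By Fubini's theorem, \eqref{eq:main} holds
for $\mu$-almost every $q^a$, and hence for all its time translates.
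The required measure is the image of $\bar\tau^{-1}d\mu(a)\,dt$,
$0\le t<\tau(a)$, under $(a,t)\mapsto q^a(t)$. It is invariant and
ergodic, being a factor of a suspension of a Bernoulli shift.
Its support is compact by Proposition~\ref{prop:coding}.
\end{proof}

\appendix

\section{Properties of the Neumann oval}
\begin{lemma}[The one-vortex loop]\label{lem:oval}
The map $f$ is univalent on $B_{\sqrt2}$. The Robin function of $N$
satisfies \eqref{eq:robin}, and there is a homoclinic orbit satisfying
\eqref{eq:loop}.
\end{lemma}
\begin{proof}
The equation $f(z)=f(z')$ is equivalent to $(z-z')(2+zz')=0$, which
gives univalence. The Robin function is the logarithm of the conformal
radius, so
\[
 e^{R_N(f(z))}=(1-|z|^2)|f'(z)|
 =\frac{(1-|z|^2)\,|1+z^2/2|}{|1-z^2/2|^2}.
\]
Its logarithm is $-|z|^2+\frac32\re z^2+O(|z|^4)$. Since
$f(z)=z+O(z^3)$, this proves \eqref{eq:robin}.

For fixed $|z|>0$, the right side has positive derivative with respect
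to $\cos(2\arg z)$. All critical points therefore lie on the axes.
On the imaginary axis it is less than $1$, except at $0$.
On the real axis, with $u=z^2$, it equals $1$ precisely when
\[
 (1-u)(1+u/2)-(1-u/2)^2=\tfrac14u(2-3u)=0.
\]
The root $u=2/3$ is simple. Thus the compact level $\{R_N=0\}$
contains no critical point other than $0$, and it meets the imaginary
axis only there. The unstable branch of $0$ entering $\re z<0$ stays
in that half of the level. Since the level is a regular curve away
from $0$, this branch returns to $0$.
\end{proof}

\section{Estimates for the particle flow}\label{app:flow}
\begin{proof}[Proof of Lemma~\ref{lem:cycle}]
\noindent\textbf{Step 1: The linearized flow.}
Regard \eqref{eq:vortex} and \eqref{eq:particle} as one autonomous
system $\dot z=V(z)$ for $z=(q,X)$, extended smoothly in $X$ across
$\partial\Omega$. Put $\tau:=\tau(a)+1$. By \eqref{eq:near}, on
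$[0,\tau]$ the particle stays at distance at least
$r_*:=r(a,x)e^{-C\tau}$ from the vortices.

In polar coordinates $X-q_j=re^{i\theta}$, equation \eqref{eq:near}
becomes
\[
 \dot r=rf_1(q,r,\theta),\qquad
 \dot\theta=\pm r^{-2}+f_2(q,r,\theta),
\]
where $f_1,f_2$ are smooth up to $r=0$. Its variations satisfy
\[
 \begin{aligned}
 \left|\frac d{dt}\frac{\delta r}{r^2}\right|
 &\lesssim\frac{|\delta r|}{r^2}+\frac{|\delta\theta|+|\delta q|}r,\\
 \left|\frac d{dt}\delta\theta\right|
 &\lesssim\frac{|\delta r|}{r^3}+|\delta\theta|+|\delta q|,
 \qquad\left|\frac d{dt}\delta q\right|\lesssim|\delta q|.
 \end{aligned}
\]
Choose a Riemannian metric equal to
$|\delta q|^2+r^{-4}\delta r^2+\delta\theta^2$ near each vortex and
smooth elsewhere. In this metric, variations grow at a rate at most
$C/r_*$. Its norm is comparable to the Euclidean norm within a factor
$Cr_*^{-2}$. The linearized flow between any two times in $[0,\tau]$
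is therefore bounded by
\[
 \Xi:=Cr_*^{-2}\exp(C\tau/r_*).
\]

\medskip
\noindent\textbf{Step 2: Nearby trajectories.}
Within distance $cr_*$ of the trajectory, $V$ and its first two
derivatives are $O(r_*^{-3})$. For a second solution $z'$ at initial
distance $e$, Duhamel's formula gives
\[
 |z'(t)-z(t)|\le\Xi e+C\Xi r_*^{-3}\int_0^t|z'-z|^2\,dt'
\]
as long as it remains in this neighborhood. If $\Xi^2\tau r_*^{-3}e$
is sufficiently small, a continuity argument yields
$|z'-z|\le2\Xi e$ on $[0,\tau]$. A second application of Duhamel's
formula bounds the difference of the linearized flows by
$C\Xi^3\tau r_*^{-3}e$.

By Proposition~\ref{prop:coding}(iii), we have
$e\lesssim|x-y|+\rho(a,b)$, and replacing $\tau(a)$ with $\tau(b)$
adds an error at most $C\Xi r_*^{-3}\rho(a,b)$. Since
$\tau\approx a_0$, all these coefficients are bounded by
$\exp(e^{C_0a_0}/r(a,x))$ for large $C_0$. The factor $1/d(x)$ in $M$
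ensures that $y\in\Omega$. The proof in backward time is identical.
\end{proof}

\end{document}
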